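\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A three-point proof of log-gradient estimates]{A three-point maximum principle proof of the log-gradient estimates for $\Delta_pv+bv^q+cv^r=0$ on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Cheng-Yau type estimate of He, Ma and Wang for positive solutions to $\Delta_pv+bv^q+cv^r=0$ on complete Riemannian manifolds with a lower Ricci curvature bound. The proof examines the maximum of one function of three points, using the second variation of arc length and the Laplacian comparison theorem. It needs no Bochner formula, no Sobolev inequality and no iteration, and it treats all dimensions and all three parameter regions at once. The resulting local estimate has an explicit curvature constant, so the global estimates of He, Ma and Wang follow by letting the radius tend to infinity.
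\end{abstract}

\maketitle
\leftline{\quad Key words: Gradient estimate; $p$-Laplacian; maximum principle}
\leftline{\quad MSC 2020: 58J05; 35B45; 35J92}

\section{Introduction}

Gradient estimates are among the most direct ways in which curvature controls the solutions of an elliptic equation. The model result is due to Cheng and Yau \cite{CY}: if $(M^n,g)$ is complete and $\ric_g\geq-(n-1)\kappa g$, then every positive harmonic function $v$ on a geodesic ball $B_R(o)$ satisfies
\begin{equation}\label{CY}
\sup_{B_{R/2}(o)}\frac{|\nabla v|}{v}\leq C\,\frac{1+\sqrt\kappa R}{R}
\end{equation}
with $C=C(n)$. The Harnack inequality and, when $\kappa=0$, the Liouville theorem follow at once.

The subject of this paper is the same estimate for the equation
\begin{equation}\label{main}
\Delta_pv+bv^q+cv^r=0,\qquad p>1,\quad b,c\in\mathbb R,\quad q\leq r,
\end{equation}
which includes the Lane-Emden, Allen-Cahn and static Fisher-KPP equations.

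Let us review the earlier work. When $p\neq2$, the method of Cheng and Yau applies the linearized $p$-Laplacian to a cut-off function. This involves the Hessian of the distance function, which a Ricci bound does not control. Accordingly, Kotschwar and Ni \cite{KN} assumed a lower bound on the sectional curvature in their estimate for $p$-harmonic functions. Wang and Zhang \cite{WZ} reached the Ricci hypothesis by combining a Bochner formula, Saloff-Coste's Sobolev inequality \cite{SC} and Nash-Moser iteration. Sung and Wang \cite{SW} then found the sharp constant for global solutions by a further integral argument.

The scheme of Wang and Zhang was applied to $\Delta_pv+bv^q=0$ by He, Wang and Wei \cite{HWW}, to \eqref{main} by He, Ma and Wang \cite{HMW}, and to more general nonlinearities by He, Sun and Wang \cite{HSW}. It is also the method of recent papers on related equations, such as \cite{JZ,Zh}. Our purpose is to give an elementary proof of the following theorem.

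\begin{thm}[He, Ma and Wang {\cite[Theorem 1.1]{HMW}}]\label{thm1}
Let $(M^n,g)$, $n\geq2$, be a complete Riemannian manifold with $\ric_g\geq-(n-1)\kappa g$, where $\kappa\geq0$. Let $v$ be a positive $C^1$ solution of \eqref{main} on $B_R(o)$. Suppose that $(b,c,q,r)$ lies in one of the sets
\begin{align*}
W_1&=\left\{b\left(\frac{n+1}{n-1}-\frac{q}{p-1}\right)\geq 0\ \text{ and }\ c\left(\frac{n+1}{n-1}-\frac{r}{p-1}\right)\geq 0\right\},\\
W_2&=\left\{c\leq 0\ \text{ and }\ \left|\frac{q}{p-1}-\frac{n+1}{n-1}\right|<\frac{2}{n-1}\right\},\\
W_3&=\left\{b\geq 0\ \text{ and }\ \left|\frac{r}{p-1}-\frac{n+1}{n-1}\right|<\frac{2}{n-1}\right\}.
\end{align*}
Then \eqref{CY} holds with $C=C(n,p,q,r)$.
\end{thm}

The three regions are instances of one monotonicity condition, and our proof gives the following more precise statement.

\begin{thm}\label{thm2}
Let $(M^n,g)$ be as in Theorem \ref{thm1}, let $p>1$, and let $F$ be smooth on $(0,\infty)$. Assume that $\tau^{-\sigma}F(\tau)$ is non-increasing for some $\sigma$ with $1<\frac{\sigma}{p-1}<\frac{n+3}{n-1}$, and set
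\begin{equation}\label{Lambda}
\theta=\frac{\sigma}{p-1}-1,\qquad \Lambda=\frac{2}{\sqrt{\theta\left(\frac4{n-1}-\theta\right)}}.
\end{equation}
Then every positive $C^1$ solution of $\Delta_pv+F(v)=0$ on $B_R(o)$ satisfies
\begin{equation}\label{sharp}
\sup_{B_{R/2}(o)}\frac{|\nabla v|}{v}\leq\frac{\Lambda\sqrt\kappa}{p-1}+\frac{C(n,p,\sigma)}{R}.
\end{equation}
\end{thm}

\begin{rem}
The condition on $F$ is a form of the subcriticality condition of Serrin and Zou \cite{SZ}. Under a somewhat weaker condition, \eqref{CY} and an explicit global bound are proved in \cite{HSW}, by way of Nash-Moser iteration. For harmonic functions, an estimate finer than \eqref{sharp} is due to Munteanu \cite{Mu}. For $p\neq 2$ we know of no earlier local estimate of the form \eqref{sharp} under a Ricci bound alone.
\end{rem}

The idea of the proof is to compare the values of the solution at two points $x$ and $y$, and to \emph{evaluate the cut-off function at a third point $z$}. The equation is used only at $x$ and $y$, and is never differentiated. At $z$ we are free to use the ordinary Laplacian, whatever the value of $p$, so the Ricci bound suffices.

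Two ingredients are borrowed. Comparing values at two points through weighted second variations is the method of Andrews and Clutterbuck \cite{AC} and of Andrews and Xiong \cite{AX}. The paper \cite{AX}, which proves global estimates on compact manifolds and on manifolds of bounded geometry, is the closest to ours in technique. Absorbing localization errors by a strictly concave modulus is the idea of Ishii and Lions \cite{IL}. The step that appears to be new is the localization at a third point.

The paper is organized as follows. Section 2 rewrites the equation and records two standard geometric facts. Section 3 proves Theorems \ref{thm2} and \ref{thm1}. Section 4 deduces the global estimates.

\section{Preliminary}

Throughout, $M$, $p$, $F$, $\sigma$, $\theta$ and $\Lambda$ are as in Theorem \ref{thm2}. We write $d$ for the distance and $\rho=d(o,\cdot)$.

\begin{defn}
A positive function $v\in C^1(\Omega)$ is a solution of $\Delta_pv+F(v)=0$ on an open set $\Omega$ if
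$$\int_\Omega|\nabla v|^{p-2}\langle\nabla v,\nabla\eta\rangle=\int_\Omega F(v)\eta\qquad\text{for all }\eta\in C_0^\infty(\Omega).$$
\end{defn}

Near a point where $\nabla v\neq0$ the equation is uniformly elliptic, and $v$ is smooth there by classical regularity theory (see \cite{LU,To}). We take second derivatives only at such points.

Put $u=-(p-1)\log v$. Since
$$\Delta_pv=-(p-1)^{1-p}e^{-u}\left(\Delta_pu-|\nabla u|^p\right),$$
we have $\Delta_pu=|\nabla u|^p+e^{-\theta u}G(u)$, where $G(u)=(p-1)^{p-1}v^{-\sigma}F(v)$ is a \emph{non-decreasing} function of $u$. On $\{\nabla u\neq0\}$ write
$$\nu=\nabla u/|\nabla u|,\qquad u_{\nu\nu}=\nabla^2u(\nu,\nu),\qquad \Delta^\perp u=\Delta u-u_{\nu\nu}.$$
The equation then reads
\begin{equation}\label{equ}
\Delta^\perp u=|\nabla u|^2-(p-1)u_{\nu\nu}+|\nabla u|^{2-p}e^{-\theta u}G(u).
\end{equation}

We use the Laplacian comparison $\Delta\rho\leq(n-1)(\rho^{-1}+\sqrt\kappa)$ in Calabi's form, which is valid on the cut locus too.

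\begin{lem}[\cite{Ca}]\label{calabi}
Near any point $z\in M$ there is a smooth function $\chi\geq\rho^2$ such that, at $z$,
$$\chi=\rho^2,\qquad|\nabla\chi|=2\rho,\qquad\Delta\chi\leq2n+1+2(n-1)\sqrt\kappa\,\rho.$$
\end{lem}

(Take $\chi=\rho^2$ if $z=o$. Otherwise take $\chi=(d(o,o')+d(o',\cdot))^2$, where $o'\neq o$ lies close to $o$ on a minimizing geodesic from $o$ to $z$.)

The next lemma is the second variation formula in the form that we need; compare \cite[Section 3]{AX}.

\begin{lem}\label{variation}
Let $\gamma:[0,s]\to M$, $s>0$, be a unit speed geodesic from $z$ to $x$, and let $\lambda\in\mathbb R$. Suppose that $\nabla u(x)$ is a nonzero multiple of $\gamma'(s)$. Then there are a smooth map $X$ into $M$ and a smooth function $S$, both defined near $z$, such that $X(z)=x$, $S(z)=s$, $S(\zeta)\geq d(X(\zeta),\zeta)$, and at $z$
\begin{gather*}
\nabla(u\circ X)=0,\qquad\Delta(u\circ X)=e^{\lambda s}\Delta^\perp u(x),\\
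|\nabla S|=1,\qquad\Delta S\leq(n-1)\left(\frac{\lambda^2}4+\kappa\right)\int_0^se^{\lambda\tau}d\tau.
\end{gather*}
\end{lem}

\begin{proof}
Let $E_1=\gamma',E_2,\dots,E_n$ be a parallel orthonormal frame along $\gamma$. For $\zeta=\exp_z(\sum\xi_iE_i(0))$ with $\xi$ small, the curve
$$\tau\mapsto\exp_{\gamma(\tau)}\Big(\big(1-\tfrac\tau s\big)\xi_1E_1+e^{\lambda\tau/2}\sum_{i\geq2}\xi_iE_i\Big),\qquad0\leq\tau\leq s,$$
starts at $\zeta$. Let $X(\zeta)$ be its endpoint and $S(\zeta)$ its length. On the $\xi_1$-axis we have $X=x$ and $S=s-\xi_1$. On the $\xi_i$-axis, $i\geq2$, the variation field $e^{\lambda\tau/2}E_i$ is normal to $\gamma$ and the transversal curves are geodesics. Hence, at $\xi=0$, we have $\partial_i(u\circ X)=\partial_iS=0$ and
$$\partial_i^2(u\circ X)=e^{\lambda s}\nabla^2u(E_i,E_i),\qquad\partial_i^2S=\int_0^s\Big(\frac{\lambda^2}4-\sec(E_1,E_i)\Big)e^{\lambda\tau}d\tau.$$
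Since the $\xi_i$ are normal coordinates at $z$, summing over $i$ proves the lemma.
\end{proof}

\section{Proof of Main Theorem}

The proof has three parts. We first construct a three-point function and locate its maximum. We then write down the derivative tests at that maximum. Finally we choose the one free parameter.

\subsection{The three-point function}\label{sec31}

Assume for now that $v$ is a solution on a neighborhood of the closure of $B=B_R(o)$, and let
$$K=\max_{\overline B}\Big(1-\frac{\rho^2}{R^2}\Big)|\nabla u|.$$
Our goal is the inequality
\begin{equation}\label{goal}
K\leq\Lambda\sqrt\kappa+\frac{C(n,p,\sigma)}R,
\end{equation}
so we may assume that $K>\Lambda\sqrt\kappa$. Set
$$\ell=\frac1K\Big(1-\frac{\rho^2}{R^2}\Big)^+,\qquad\eps=\frac2{KR}.$$
The function $\ell$ is $\eps$-Lipschitz on $M$ and positive exactly on $B$. Moreover $\ell|\nabla u|\leq1$ on $B$, with equality at some $z_0\in B$.

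In this subsection and the next, we suppose that $a$ is a number with $\eps\leq a\leq1/4$. Define two functions with positive derivatives on $[0,\infty)$ by
$$\psi(\tau)=\tau+\eps\tau^2,\qquad\varphi(\tau)=\tau-a\tau^2(1-\tau).$$
On the set $\mathcal T$ of triples $(x,y,z)$ with $z\in B$ and $d(x,z),\,d(y,z)\leq\ell(z)$, consider
\begin{equation}\label{Phi}
\Phi=u(x)-u(y)-\varphi(D),\qquad D=\psi\Big(\frac{d(x,z)}{\ell(z)}\Big)+\psi\Big(\frac{d(y,z)}{\ell(z)}\Big).
\end{equation}
The convexity of $\psi$ will keep $z$ away from $x$ and $y$. The concavity of $\varphi$ near $0$ will absorb the errors caused by $\ell$.

\begin{lem}\label{lem31}
The function $\Phi$ is well defined on $\mathcal T$ and attains its maximum. At a maximum point we have $x\neq z$, $y\neq z$ and
\begin{equation}\label{atmax}
0<D<1,\qquad\varphi(D)<u(x)-u(y)\leq D.
\end{equation}
\end{lem}

\begin{proof}
If $z\in B$ and $d(\zeta,z)=\tau\ell(z)$ with $\tau\leq1$, then $\ell(\zeta)\geq(1-\eps\tau)\ell(z)>0$. Thus $\zeta\in B$ and
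$$\ell(z)|\nabla u(\zeta)|\leq(1-\eps\tau)^{-1}\leq1+2\eps\tau=\psi'(\tau).$$
Integrating along minimizing geodesics from $z$ to $x$ and to $y$ gives $u(x)-u(y)\leq D$ on $\mathcal T$. Hence $\Phi\leq aD^2(1-D)$, and \eqref{atmax} holds wherever $\Phi>0$.

Take $z=z_0$ and $x,y=\exp_{z_0}(\pm h\ell(z_0)\nu)$, with $h>0$ small. Then $u(x)-u(y)=2h+o(h^2)$ and $D=2h+2\eps h^2$, so
$$\Phi=(4a-2\eps)h^2+o(h^2)>0.$$
On the other hand, $\Phi\leq2\ell(z)\max_{\overline B}|\nabla u|$ on $\mathcal T$. So a maximizing sequence eventually lies in a compact set $\mathcal T\cap\{\ell(z)\geq\delta\}$ with $\delta>0$, and $\Phi$ attains a positive maximum.

Suppose that $x=z$ at a maximum point. Then $d(y,z)=t\ell(z)$ with $0<t<1$. Keep $x$ and $y$ fixed, and move $z$ a small distance $h\ell(z)$ along a minimizing geodesic towards $y$. The triple stays in $\mathcal T$, and the new value of $D$ is at most
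$$\psi\Big(\frac h{1-\eps h}\Big)+\psi\Big(\frac{t-h}{1-\eps h}\Big)=\psi(t)-\eps t(1-2\eps t)h+O(h^2)<\psi(t).$$
So $\Phi$ increases, which is impossible. The case $y=z$ is symmetric.
\end{proof}

\subsection{The inequality at the maximum point}

\begin{lem}\label{lem32}
There is a constant $C_0=C_0(n,p,\sigma)\geq1$, independent of $a$ and $\eps$, such that at a maximum point of $\Phi$
\begin{equation}\label{key}
\Big(1-\frac{\Lambda^2\kappa}{K^2}\Big)D+a\leq C_0(aD+\eps).
\end{equation}
\end{lem}

\begin{proof}
Fix a maximum point $(x,y,z)$. Below, $C$ and the constants in $O(\cdot)$ depend only on $n$, $p$ and $\sigma$.

Rescaling the metric by a constant multiplies $d$, $R$, $\ell$ by a common factor and divides $K$, $\sqrt\kappa$ by it. It leaves $\eps$, $\kappa/K^2$, $D$, $\Phi$ unchanged and multiplies $G$ by a positive constant. So we may assume that $\ell(z)=1$. Then $K\leq1$, and therefore
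\begin{equation}\label{scale}
\kappa\leq\kappa/K^2<\Lambda^{-2},\qquad1/R\leq\eps.
\end{equation}
Put $s=d(x,z)$ and $t=d(y,z)$. By Lemma \ref{lem31}, $s,t\in(0,1)$ and
\begin{equation}\label{st}
D/2\leq s+t\leq D,\qquad u(x)-u(y)=s+t+O(aD).
\end{equation}
Let $\gamma_1$ and $\gamma_2$ be unit speed minimizing geodesics from $z$ to $x$ and to $y$.

\medskip
\textbf{Step 1. Varying $x$ and $y$.}
For small $\delta>0$, the function $\tilde d=s-\delta+d(\gamma_1(s-\delta),\cdot)$ is smooth near $x$. It satisfies $\tilde d\geq d(z,\cdot)$, $\nabla\tilde d(x)=\gamma_1'(s)$, and $\tilde d(\gamma_1(\tau))=\tau$ for $\tau$ near $s$. So $u-\varphi(\psi(\tilde d)+\psi(t))$ has a local maximum at $x$. The same construction applies to $-u$ at $y$. The first derivative tests give $\nabla u(x)=w_1\gamma_1'(s)$ and $\nabla u(y)=-w_2\gamma_2'(t)$, where
\begin{equation}\label{w}
w_1=\varphi'(D)\psi'(s)=1+O(aD),\qquad w_2=\varphi'(D)\psi'(t)=1+O(aD).
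\end{equation}
Both numbers are positive, so $u$ is smooth near $x$ and $y$. Since $\varphi''(D)=-2a+6aD$, the second derivative tests along $\gamma_1$ and $\gamma_2$ give
\begin{equation}\label{unn}
\begin{aligned}
u_{\nu\nu}(x)&\leq\varphi''(D)\psi'(s)^2+2\eps\varphi'(D)\leq-2a+C(aD+\eps),\\
-u_{\nu\nu}(y)&\leq\varphi''(D)\psi'(t)^2+2\eps\varphi'(D)\leq-2a+C(aD+\eps).
\end{aligned}
\end{equation}

\medskip
\textbf{Step 2. Using the equation.}
Define $\lambda$ by
\begin{equation}\label{lambda}
e^{\lambda s}w_1^{2-p}e^{-\theta u(x)}=e^{-\lambda t}w_2^{2-p}e^{-\theta u(y)}.
\end{equation}
By \eqref{st} and \eqref{w},
$$\lambda=\theta\,\frac{u(x)-u(y)}{s+t}+\frac{p-2}{s+t}\log\frac{1+2\eps s}{1+2\eps t}=\theta+O(a).$$
In particular $|\lambda|\leq C$, so $e^{\lambda s}$ and $e^{-\lambda t}$ are both $1+O(D)$. Set
$$I=\int_{-t}^se^{\lambda\tau}d\tau,\qquad J=e^{\lambda s}\Delta^\perp u(x)-e^{-\lambda t}\Delta^\perp u(y).$$
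Then $D/C\leq I\leq CD$ and $e^{\lambda s}-e^{-\lambda t}=\lambda I=\theta I+O(aD)$.

Insert \eqref{equ} into $J$. By \eqref{lambda}, the terms containing $G$ add up to a positive multiple of $G(u(x))-G(u(y))$. This is non-negative because $u(x)>u(y)$. Dropping it and using \eqref{w} and \eqref{unn}, we obtain
\begin{equation}\label{lower}
\begin{aligned}
J&\geq e^{\lambda s}\big(w_1^2-(p-1)u_{\nu\nu}(x)\big)-e^{-\lambda t}\big(w_2^2-(p-1)u_{\nu\nu}(y)\big)\\
&\geq\theta I+4(p-1)a-C(aD+\eps).
\end{aligned}
\end{equation}

\medskip
\textbf{Step 3. Varying $z$.}
Let $\tilde\ell=(1-\chi/R^2)/K$, with $\chi$ from Lemma \ref{calabi}. Then $\tilde\ell\leq\ell$, and by \eqref{scale} we have at $z$
\begin{equation}\label{cutoff}
\tilde\ell=1,\qquad|\nabla\tilde\ell|\leq\eps,\qquad-\Delta\tilde\ell\leq\eps\Big(\frac{2n+1}{2R}+(n-1)\sqrt\kappa\Big)\leq C\eps.
\end{equation}
Apply Lemma \ref{variation} to $(\gamma_1,\lambda)$ to get $X$ and $S$, and to $(\gamma_2,-\lambda)$ to get $Y$ and $T$. The function $\tilde D=\psi(S/\tilde\ell)+\psi(T/\tilde\ell)$ satisfies $\tilde D(\zeta)\geq D(X(\zeta),Y(\zeta),\zeta)$ near $z$, with equality at $z$. Hence the smooth function
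$$u\circ X-u\circ Y-\varphi(\tilde D)$$
has a local maximum at $z$. Its first two terms have zero gradient there, so $\nabla\tilde D(z)=0$. Taking the Laplacian at $z$ therefore gives $J\leq\varphi'(D)\Delta\tilde D(z)$.

By \eqref{cutoff} and $|\nabla S|=1$, we have at $z$
\begin{align*}
\Delta\psi(S/\tilde\ell)&=\psi'(s)\big(\Delta S-2\langle\nabla S,\nabla\tilde\ell\rangle+2s|\nabla\tilde\ell|^2-s\Delta\tilde\ell\big)+2\eps|\nabla S-s\nabla\tilde\ell|^2\\
&\leq\psi'(s)\Delta S+C\eps,
\end{align*}
and likewise for $T$. Now Lemma \ref{variation}, \eqref{w} and $\lambda=\theta+O(a)$ yield
\begin{equation}\label{upper}
J\leq w_1\Delta S+w_2\Delta T+C\eps\leq(n-1)\Big(\frac{\theta^2}4+\kappa\Big)I+C(aD+\eps).
\end{equation}

By \eqref{Lambda}, $\theta-(n-1)\theta^2/4=(n-1)\Lambda^{-2}$. So \eqref{lower} and \eqref{upper} together give
$$(n-1)\Lambda^{-2}(1-\Lambda^2\kappa)I+4(p-1)a\leq C(aD+\eps).$$
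Since $1-\Lambda^2\kappa\geq1-\Lambda^2\kappa/K^2>0$ and $I\geq D/C$, this proves \eqref{key}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

If $C_0\eps>1/4$, then $K<8C_0/R$. Otherwise $a=C_0\eps$ is admissible in Lemma \ref{lem32}. With this choice, \eqref{key} and $D>0$ give
$$1-\frac{\Lambda^2\kappa}{K^2}\leq C_0^2\eps=\frac{2C_0^2}{KR}.$$
Multiplying by $K$ and using $K>\Lambda\sqrt\kappa$, we get $K\leq\Lambda\sqrt\kappa+2C_0^2/R$. Thus \eqref{goal} holds in both cases. In particular,
$$(p-1)\frac{|\nabla v|}{v}(o)=|\nabla u|(o)\leq\Lambda\sqrt\kappa+\frac{C(n,p,\sigma)}R.$$
Now let $v$ be a solution on the open ball $B_R(o)$ only. For each $o'\in B_{R/2}(o)$, the closure of $B_{R/2}(o')$ lies in $B_R(o)$. The last inequality, applied to $B_{R/2}(o')$, gives \eqref{sharp}. \qed

\subsection{Proof of Theorem \ref{thm1}}

For $F(\tau)=b\tau^q+c\tau^r$ we have
$$\big(\tau^{-\sigma}F(\tau)\big)'=b(q-\sigma)\tau^{q-\sigma-1}+c(r-\sigma)\tau^{r-\sigma-1}.$$
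Choose
\begin{equation}\label{sigma}
\sigma=\frac{n+1}{n-1}(p-1)\ \text{ for }W_1,\qquad\sigma=q\ \text{ for }W_2,\qquad\sigma=r\ \text{ for }W_3.
\end{equation}
In each case $1<\frac\sigma{p-1}<\frac{n+3}{n-1}$, and both terms of the derivative are non-positive (recall that $q\leq r$). So Theorem \ref{thm2} applies, and \eqref{sharp} implies \eqref{CY} with $C=C(n,p,q,r)$. \qed

\section{Global gradient estimate}

In \cite{HMW} the explicit bounds for global solutions require a second argument, adapted from \cite{SW}. Here they are contained in the local estimate.

\begin{cor}[{\cite[Theorem 1.4]{HMW}}]
Let $(M^n,g)$ be as in Theorem \ref{thm1}, and let $v$ be a positive solution of \eqref{main} on all of $M$.
\begin{enumerate}
\item If $(b,c,q,r)\in W_1$, then $|\nabla v|/v\leq(n-1)\sqrt\kappa/(p-1)$.
\item If $(b,c,q,r)\in W_2$, then
$$\frac{|\nabla v|}v\leq\frac{2\sqrt\kappa}{(p-1)\sqrt{\big(\frac q{p-1}-1\big)\big(\frac{n+3}{n-1}-\frac q{p-1}\big)}}.$$
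\item If $(b,c,q,r)\in W_3$, then the bound in {\rm(2)} holds with $r$ in place of $q$.
\end{enumerate}
In each case $v$ is constant if $\kappa=0$.
\end{cor}

\begin{proof}
Let $R\to\infty$ in \eqref{sharp}, and compute $\Lambda$ from \eqref{Lambda} and \eqref{sigma}.
\end{proof}

\end{document}
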